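\documentclass[twoside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\ext}{ext}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bRt}{\mathbb{R}^{n+1}_+}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}

\title[One scale for tent spaces and $Z$-spaces]
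{One scale for tent spaces and $Z$-spaces: factorization, duality, and interpolation between Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 46B70, 46E30, 46E35}
\keywords{Tent spaces, $Z$-spaces, strong factorization, Calder\'on product,
complex interpolation, Besov and Triebel--Lizorkin spaces, multipliers}

\begin{document}

\begin{abstract}
We add one exponent to the weighted tent spaces with Whitney averages and obtain
the smallest scale that contains both tent spaces and $Z$-spaces and is closed under products.
We prove strong factorization in this scale and determine all its embeddings,
pointwise multipliers and complex interpolation spaces, quasi-Banach exponents included.
This identifies the complex interpolation space between a homogeneous Besov space
and a homogeneous Triebel--Lizorkin space.
Its quasi-norm is an infimum or a supremum of Triebel--Lizorkin quasi-norms over weights on the frequencies.
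It belongs to neither classical family unless one of the endpoint spaces belongs to both.
\end{abstract}

\maketitle

\section*{0. Notation and plan of the article}

Let $\cD_j$ be the set of dyadic cubes $Q\subset\bR^n$ of side $l(Q)=2^{-j}$, and let
$\cD=\bigcup_{j\in\bZ}\cD_j$. We write $j(Q)$ for the generation of $Q$, $x_Q$ for its lower corner, and
$W_Q=Q\times(l(Q)/2,l(Q)]$. For a function $F$ on $\bRt$ and $0<r\le\infty$, put
$$[F]_r:=\big(|W_Q|^{-1/r}\|F\|_{L^r(W_Q)}\big)_{Q\in\cD}.$$
The Whitney average $\cW_r(F)(y,t)$ is the analogous $L^r$-mean over
$B(y,\alpha_1t)\times(t/\alpha_2,\alpha_2t)$, with $0<\alpha_1<1/\alpha_2<1$ fixed.

For $0<p,q,r\le\infty$ and $\beta\in\bR$, the tent spaces of Huang \cite{Hu} and the
$Z$-spaces of Auscher--Bechtel--Haardt \cite{ABH} have the quasi-norms
$$\|F\|_{T^{p,r}_{q,\beta}}=\|t^{-\beta}\cW_r(F)\|_{T^p_q},\qquad
\|F\|_{Z^{p,r}_{q,\beta}}=\|t^{-\beta}\cW_r(F)\|_{L^q(dt/t;\,L^p(dy))}.$$
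Here $T^p_q$ is the space of Coifman--Meyer--Stein \cite{CMS}, without any continuity requirement.
It is defined by the conical $q$-functional if $p,q<\infty$, by the Carleson $q$-functional if $q<p=\infty$,
and by the non-tangential maximal function if $q=\infty$.

For a sequence $f=(f_Q)_{Q\in\cD}$ let $f_j=\sum_{Q\in\cD_j}|f_Q|\chi_Q$.
The dyadic models of these two families are
$$\|f\|_{\bt^p_q}:=\|(f_j)\|_{p,q},\qquad \|f\|_{\bz^p_q}:=\big\|(\|f_j\|_{L^p})_j\big\|_{\ell^q}.$$
Here $\|(g_j)\|_{p,q}$ is the norm of $L^p(\bR^n;\ell^q)$, except that for $q<p=\infty$
$$\|(g_j)\|_{\infty,q}:=\sup_{R\in\cD}\bigg(\frac1{|R|}\int_R\sum_{j\ge j(R)}|g_j|^q\bigg)^{1/q}.$$

Sequences are multiplied termwise. The letter $l$ also denotes the sequence $(l(Q))_Q$,
and a sequence $(\lambda_j)_{j\in\bZ}$ is identified with $(\lambda_{j(Q)})_Q$.
We write $a_\pm=\max(\pm a,0)$ and $1/p'=(1-1/p)_+$, and $\cM$ is the Hardy--Littlewood maximal operator.
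Constants in $\lesssim$ and $\simeq$ depend only on $n$ and on the fixed parameters.
Equalities of spaces include equivalence of the quasi-norms.

The article is arranged in the following way.
\begin{itemize}
\item Section \ref{sec:def} introduces the spaces $X^{p,r}_{q,\rho,\beta}$ on $\bRt$
and the spaces of distributions $\dot A^s_{p,q,\rho}$ on $\bR^n$. The new exponent is $\rho$.

\item Section \ref{sec:coin} shows that $\rho=p$ gives the tent and Triebel--Lizorkin spaces,
and that $\rho=q$ gives the $Z$-spaces and Besov spaces.

\item Section \ref{sec:fac} contains the factorization into four extremal lattices
(Theorem \ref{thm:end}), the general factorization (Theorem \ref{thm:fac})
and the classification of embeddings (Theorem \ref{thm:emb}).

\item Section \ref{sec:int} treats complex interpolation. Its main consequence is
Theorem \ref{thm:BF}, which identifies $[\dot B^{s_1}_{p_1,q_1},\dot F^{s_2}_{p_2,q_2}]_\theta$.

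\item Section \ref{sec:mul} finds the multipliers between any two members of the scale,
with no relation imposed on their exponents (Theorem \ref{thm:mul}), and deduces the duality theory.
Earlier work is discussed at the ends of Sections \ref{sec:int} and \ref{sec:mul}.

\item Section \ref{sec:proof} gives the two postponed proofs.
\end{itemize}

\section{Definitions of the spaces \texorpdfstring{$X^{p,r}_{q,\rho,\beta}$}{X}}\label{sec:def}

Let $\Lambda$ be the set of strictly positive sequences $(\lambda_j)_{j\in\bZ}$ with $\sum_j\lambda_j\le1$.
In front of an expression containing $\lambda^{-\nu}$, where $\nu\in\bR$, the symbol $\ext_\lambda$ means
$$\inf_{\lambda\in\Lambda}\quad\text{if }\nu\ge0,\qquad\qquad \sup_{\lambda\in\Lambda}\quad\text{if }\nu\le0.$$
H\"older's inequality and its converse give
\begin{equation}\label{eq:holder}
\ext_\lambda\|\lambda^{-\nu}c\|_{\ell^v(\bZ)}=\|c\|_{\ell^w(\bZ)},\qquad \frac1w=\Big(\frac1v+\nu\Big)_+ .
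\end{equation}

\begin{defn}\label{def:main}
$I)$ For $0<p,\sigma\le\infty$ and $\nu\in\bR$, define the sequence space $\bt^p_\sigma[\nu]$ by
$$\|f\|_{\bt^p_\sigma[\nu]}:=\ext_\lambda\|\lambda^{-\nu}f\|_{\bt^p_\sigma}.$$

$II)$ A triple $0<p,q,\rho\le\infty$ is \emph{admissible} if $1/\rho\le1/p+1/q$. We then put
\begin{equation}\label{eq:sigma}
\frac1\sigma:=\frac1p+\frac1q-\frac1\rho,\qquad \nu:=\frac1\rho-\frac1p,\qquad
\bx^p_{q,\rho}:=\bt^p_\sigma[\nu].
\end{equation}

$III)$ For an admissible triple, $0<r\le\infty$ and $\beta\in\bR$, the space $X^{p,r}_{q,\rho,\beta}$
consists of the measurable functions $F$ on $\bRt$ with
$$\|F\|_{X^{p,r}_{q,\rho,\beta}}:=\big\|l^{-\beta}[F]_r\big\|_{\bx^p_{q,\rho}}<\infty .$$

$IV)$ Let $(\Delta_j)_{j\in\bZ}$ be the usual smooth homogeneous Littlewood--Paley operators.
For an admissible triple and $s\in\bR$, the space $\dot A^s_{p,q,\rho}$ consists of the
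tempered distributions $f$, modulo polynomials, with
$$\|f\|_{\dot A^s_{p,q,\rho}}:=\ext_\lambda\big\|(\lambda_j^{-\nu}2^{js}\Delta_jf)_j\big\|_{p,\sigma}<\infty .$$
\end{defn}

All triples below are admissible. The numbers $\sigma_i,\nu_i$ are attached to $(p_i,q_i,\rho_i)$ by \eqref{eq:sigma}.

\begin{rem}[Meaning of the exponents]\label{rem:test}
Take distinct cubes $R_0,R_1,\dots\in\cD_0$ and a matrix $(a_{kj})_{k,j\ge0}$.
Let $f_Q=a_{kj}$ when $Q\in\cD_j$ and $Q\subset R_k$, and $f_Q=0$ otherwise.
Then $\|f\|_{\bt^p_\sigma}=\|a\|_{\ell^p_k(\ell^\sigma_j)}$, also for $p=\infty$. By \eqref{eq:holder},
$$\|f\|_{\bx^p_{q,\rho}}=\|b\|_{\ell^p}\|c\|_{\ell^q}\qquad\text{if }a_{kj}=b_kc_j.$$
If instead each row and each column has at most one nonzero entry, then $\|f\|_{\bx^p_{q,\rho}}$
is the $\ell^\rho$ norm of the entries.
So $p$ adds up pieces at different positions, $q$ adds up pieces at different scales,
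and $\rho$ adds up pieces that differ in both respects.

Admissibility says that a full $m\times m$ block is at least as large as its diagonal.
The block is a sum of $m$ cyclic diagonals, and its quasi-norm is $m^{1/\sigma}$ times that of each of them.
Note also that a sequence supported in $\cD_j$ has quasi-norm $\|f_j\|_{L^p}$ in every $\bt^p_\sigma[\nu]$.
\end{rem}

We collect the lattice properties that will be needed.

\underline{Regular lattices}.
Let $\|\cdot\|_E$ be a homogeneous $[0,\infty]$-valued functional on sequences, increasing in $|f|$,
and finite and nonzero on each unit vector. We call $E=\{f:\|f\|_E<\infty\}$ \emph{regular} if
it has the Fatou property, meaning that $0\le f^k\uparrow f$ implies $\|f^k\|_E\uparrow\|f\|_E$,
and if it is $\tau$-convex for some $\tau>0$:
$$\big\|(|f|^\tau+|g|^\tau)^{1/\tau}\big\|_E^\tau\le\|f\|_E^\tau+\|g\|_E^\tau .$$
Such a lattice is quasi-Banach, and its unit ball is compact for termwise convergence.
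By the arithmetic-geometric mean inequality, the unit ball is stable under weighted geometric means.
The spaces $\bt^p_q$ and $\bz^p_q$ are regular.

\underline{Powers, products and multipliers}.
For $a>0$ put $\|f\|_{E^a}=\||f|^{1/a}\|_E^a$, and let $E^0=\ell^\infty$. Put
$$\|f\|_{E\cdot F}=\inf_{|f|=|g||h|}\|g\|_E\|h\|_F,\qquad
\|m\|_{M(E,F)}=\sup_{\|f\|_E\le1}\|mf\|_F .$$
The same notation is used for lattices of functions on $\bRt$.
An identity $E_0=E_1\cdot E_2$ contains both a multiplication and a strong factorization, in the terminology of \cite{Hu}.

If $E$ and $F$ are regular, then so are $E^a$ and $E\cdot F$.
For the product, compactness of the unit balls shows that the infimum is attained and that the Fatou property holds.
H\"older's inequality gives convexity with $1/\tau=1/\tau_E+1/\tau_F$.
Clearly $(E\cdot F)^a=E^a\cdot F^a$, and stability under geometric means gives $E^a\cdot E^b=E^{a+b}$.

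\underline{The four extremal lattices}. These are
$$\sN:=\bt^1_\infty,\qquad \sC:=\bt^\infty_1,\qquad \sH:=\bz^1_\infty,\qquad \sS:=\bz^\infty_1 .$$
They express, in this order, a non-tangential maximal bound, a Carleson condition,
a uniform bound on horizontal slices, and summability over scales. Directly from the definitions,
\begin{equation}\label{eq:triv}
\sN\subset\sH,\qquad \sS\subset\sC\subset\ell^\infty .
\end{equation}
For $d>0$, the sequences $\lambda^d$ with $\lambda\in\Lambda$ lie in the unit ball of $\sS^d$,
and they dominate its open unit ball. Hence
\begin{equation}\label{eq:ext}
\bt^p_\sigma[\nu]=\bt^p_\sigma\cdot\sS^{\nu}\quad(\nu\ge0),\qquad
\bt^p_\sigma[\nu]=M(\sS^{-\nu},\bt^p_\sigma)\quad(\nu\le0).
\end{equation}
In particular $\bt^p_\sigma[\nu]$ is regular. For $\nu\le0$ this is because its quasi-norm is a supremum
of regular quasi-norms with a common $\tau$. It follows that each $X^{p,r}_{q,\rho,\beta}$ is a quasi-Banach
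function lattice with the Fatou property, and is $\tau$-convex for small $\tau$.

\section{Change of geometry and coincidence with the known scales}\label{sec:coin}

For $Q,P\in\cD$ put
$$D(Q,P)=\frac{l(Q)+l(P)+|x_Q-x_P|}{\min(l(Q),l(P))}.$$
For $L\ge2$ and $K>0$ define
$$(\cV_Lf)_Q=\sup_{D(Q,P)\le L}|f_P|,\qquad (\cP_Kf)_Q=\sup_{P\in\cD}D(Q,P)^{-K}|f_P| .$$
Each $Q$ has $O(L^{n+1})$ neighbours $P$ with $D(Q,P)\le L$.
Thus $\sum_PD(Q,P)^{-n-2}\lesssim1$.

\begin{lem}\label{lem:geo}
On $E=\bt^p_\sigma[\nu]$ the operator $\cV_L$ has norm $O(L^\kappa)$ for some $\kappa$.
Consequently $\|l^{-\beta}\cP_Kf\|_E\lesssim\|l^{-\beta}f\|_E$ whenever $K>\kappa+|\beta|$.
\end{lem}

\begin{proof}
Let $k=\lfloor\log_2L\rfloor$, and suppose first that $\nu=0$.
If $p<\infty$, take $0<\eta<\min(p,\sigma)$. Then
$$(\cV_Lf)_j^\eta\lesssim L^n\max_{|i-j|\le k}\cM(f_i^\eta),$$
and the Fefferman--Stein maximal inequality applies.
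If $\sigma<p=\infty$, the neighbours of the subcubes of $R$ lie in $O(1)$ dyadic cubes of side $\simeq L\,l(R)$.
Each is counted $O(L^{n+1})$ times, and $|Q|\le L^n|P|$ for neighbours. This gives a polynomial bound.
The case $p=\sigma=\infty$ is clear.

For general $\nu$ and $\lambda\in\Lambda$, put $\tilde\lambda_j=(2k+1)^{-1}\sum_{|i-j|\le k}\lambda_i$.
Then $\tilde\lambda\in\Lambda$, and
\begin{align*}
\tilde\lambda^{-\nu}\cV_Lf&\le(2k+1)^{\nu}\,\cV_L(\lambda^{-\nu}f)&&(\nu>0),\\
\lambda^{-\nu}\cV_Lf&\le(2k+1)^{-\nu}\,\cV_L(\tilde\lambda^{-\nu}f)&&(\nu<0).
\end{align*}
This proves the first assertion. The second follows from $\tau$-convexity and
$l^{-\beta}\cP_Kf\lesssim\sup_{i\ge1}2^{-i(K-|\beta|)}\cV_{2^i}(l^{-\beta}f)$.
\end{proof}

\begin{thm}\label{thm:coin}
We have $\bx^p_{q,p}=\bt^p_q$ and $\bx^p_{q,q}=\bz^p_q$. Moreover,
$$X^{p,r}_{q,p,\beta}=T^{p,r}_{q,\beta},\qquad X^{p,r}_{q,q,\beta}=Z^{p,r}_{q,\beta}.$$
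\end{thm}

\begin{proof}
If $\rho=p$, then $\nu=0$ and $\sigma=q$. If $\rho=q$, then $\sigma=p$,
and we apply \eqref{eq:holder} to $c_j=\|f_j\|_{L^p}$.

For the spaces on $\bRt$ we may take $\beta=0$. Let $f=[F]_r$.
Cut each $W_Q$ into a fixed number of congruent boxes, so small that each box is contained
in the Whitney region of each of its points. Let $U_Q$ be a box on which $F$ has the largest $L^r$ norm.
For a fixed $L$,
$$\sum_Qf_Q\chi_{U_Q}\lesssim\cW_r(F)\lesssim\sum_Q(\cV_Lf)_Q\chi_{W_Q}.$$
Within one generation the boxes $U_Q$ use only boundedly many intervals in $t$.
Together with Lemma \ref{lem:geo}, this proves the assertion on $Z$-spaces.

For tent spaces with $p<\infty$, note that the cone at $x$ meets only those $W_Q$ for which
$Q$ is a neighbour of the cube of its generation that contains $x$.
In the other direction, the cone of aperture $2\sqrt n$ at $x\in Q$ contains $W_Q$.
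So the assertion follows from Lemma \ref{lem:geo} and the independence of $T^p_q$
of the aperture \cite[Section 2]{Hu}.
For $p=\infty$, each tent is covered by boundedly many boxes $R\times(0,l(R)]$ of comparable size,
and each such box lies in a tent of comparable size.
\end{proof}

Let $\psi^e$, $1\le e<2^n$, be the Meyer wavelets \cite{Me}.
They are Schwartz functions whose Fourier transforms have compact support away from the origin.
Put $\psi^e_Q(x)=\psi^e((x-x_Q)/l(Q))$ and $c^e_Q(f)=|Q|^{-1}\langle f,\psi_Q^e\rangle$.
Then $f=\sum_{e,Q}c^e_Q(f)\psi^e_Q$ modulo polynomials.

\begin{thm}\label{thm:wave}
The map $f\mapsto(l^{-s}c^e(f))_e$ is an isomorphism from $\dot A^s_{p,q,\rho}$
onto the direct sum of $2^n-1$ copies of $\bx^p_{q,\rho}$. Moreover,
$$\dot A^s_{p,q,p}=\dot F^s_{p,q},\qquad \dot A^s_{p,q,q}=\dot B^s_{p,q}.$$
\end{thm}

\begin{proof}
Write $\bx=\bx^p_{q,\rho}$ and fix $0<\eta<\min(p,\sigma)$. For $Q\in\cD_j$ put
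$$u_Q=\sup_Q|\Delta_jf|,\qquad v_Q=\Big(\frac1{|Q|}\int_Q|\Delta_jf|^\eta\Big)^{1/\eta}.$$
The local Plancherel--P\'olya inequality for band-limited functions \cite[Section 2]{FJ1}
gives $u\lesssim\cP_Kv$ for every $K$. Therefore
\begin{equation}\label{eq:uv}
\|f\|_{\dot A^s_{p,q,\rho}}\le\|l^{-s}u\|_{\bx}\lesssim\|l^{-s}v\|_{\bx}\lesssim\|f\|_{\dot A^s_{p,q,\rho}}.
\end{equation}
The middle inequality is Lemma \ref{lem:geo}. The last one holds for each $\lambda$ separately,
by the Fefferman--Stein inequality if $p<\infty$ and by Jensen's inequality if $p=\infty$.

The function $\Delta_j\psi_P^e$ vanishes unless $|j-j(P)|\lesssim1$.
On $Q\in\cD_j$ it is $O(D(Q,P)^{-K})$ for every $K$. Hence $u\lesssim\sum_e\cP_Kc^e(f)$.
Next write $f=\sum_j\widetilde\Delta_j\Delta_jf$, with operators $\widetilde\Delta_j$ of the same kind.
The same estimate for $\widetilde\Delta_j^*\psi^e_Q$ gives $|c^e(f)|\lesssim\cP_Ku$.
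Lemma \ref{lem:geo} and \eqref{eq:uv} now give the equivalence of the quasi-norms.

If $l^{-s}c^e\in\bx$, then $|c^e_Q|\lesssim l(Q)^{s-n/p}$.
The wavelet series therefore converges modulo polynomials, and the map is onto.

The case $\rho=p$ is the definition of $\dot F^s_{p,q}$, as given in \cite{FJ2} when $p=\infty$.
If $\rho=q$, then $\bx=\bz^p_q$, and the Besov quasi-norm lies between
$\|l^{-s}v\|_\bx$ and $\|l^{-s}u\|_\bx$.
\end{proof}

\section{Multiplication, factorization and embeddings}\label{sec:fac}

We need to cancel common factors. For Banach lattices, cancellation is due to
Cwikel--Nilsson--Schechtman \cite{CNS} and Schep \cite{S}. We include a proof of the form used here.

\begin{lem}\label{lem:cancel}
If $E,F,G$ are regular, then $M(E\cdot G,F\cdot G)=M(E,F)$.
In particular $M(G,F\cdot G)=F$, and $E\cdot G\subset F\cdot G$ implies $E\subset F$.
\end{lem}

\begin{proof}
The inclusion $\supset$ is clear. Let $m\ge0$ have norm at most $1$ in $M(E\cdot G,F\cdot G)$.
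Let $f\ge0$ be finitely supported with $\|f\|_E\le1$, and let $\Omega$ be the support of $mf$.
Choose $g^0\ge0$ in the unit ball of $G$ and positive on $\Omega$.
Recursively, we find $h^k,g^k\ge0$ in the unit balls of $F$ and $G$ with $mfg^{k-1}=h^kg^k$.
Multiplying the first $k$ identities gives
$$mf=(h^1\cdots h^k)^{1/k}\,(g^k/g^0)^{1/k}\qquad\text{on }\Omega .$$
The first factor is in the unit ball of $F$. Since $\Omega$ is finite, $g^k/g^0$ is bounded there uniformly in $k$.
Letting $k\to\infty$ gives $\|mf\|_F\le1$. The Fatou property removes the restriction on the support.
For the last two assertions, take $E=\ell^\infty$ and $m=1$ respectively.
\end{proof}

The following theorem is the core of the article. It is proved in Section \ref{sec:proof}.

\begin{thm}\label{thm:end}
For all $a,b,c,d\ge0$,
$$\sN^a\cdot\sC^b\cdot\sH^c\cdot\sS^d=\bx^p_{q,\rho},\qquad\text{where}\quad
\frac1p=a+c,\quad\frac1q=b+d,\quad\frac1\rho=a+d .$$
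\end{thm}

Here $1/\sigma=b+c$ and $\nu=d-c$. Every admissible triple occurs, for the representations of a given triple are
\begin{equation}\label{eq:rep}
(a,b,c,d)=\Big(\frac1p-c,\ \frac1\sigma-c,\ c,\ \nu+c\Big),\qquad
\nu_-\le c\le\min\Big(\frac1p,\frac1\sigma\Big),
\end{equation}
and this interval is not empty.

\begin{thm}\label{thm:fac}
Assume the H\"older relation
$$(H)\qquad \Big(\frac1{p_0},\frac1{q_0},\frac1{\rho_0},\frac1{r_0},\beta_0\Big)=
\Big(\frac1{p_1},\frac1{q_1},\frac1{\rho_1},\frac1{r_1},\beta_1\Big)+
\Big(\frac1{p_2},\frac1{q_2},\frac1{\rho_2},\frac1{r_2},\beta_2\Big).$$
Then $\bx^{p_0}_{q_0,\rho_0}=\bx^{p_1}_{q_1,\rho_1}\cdot\bx^{p_2}_{q_2,\rho_2}$ and
$$X^{p_0,r_0}_{q_0,\rho_0,\beta_0}=X^{p_1,r_1}_{q_1,\rho_1,\beta_1}\cdot X^{p_2,r_2}_{q_2,\rho_2,\beta_2}.$$
Every $X^{p,r}_{q,\rho,\beta}$ is the product of one tent space and one $Z$-space.
\end{thm}

\begin{proof}
For sequences, apply Theorem \ref{thm:end} and add the exponents of the four factors.
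On $\bRt$, multiplication follows from $[F_1F_2]_{r_0}\le[F_1]_{r_1}[F_2]_{r_2}$.
To factorize $F$, first factorize the sequence $l^{-\beta_0}[F]_{r_0}=f^1f^2$.
On $W_Q$ write $|F|=l(Q)^{\beta_0}f^1_Qf^2_Q\,\Phi$, where $\Phi\ge0$ has $L^{r_0}$-mean $1$.
Then put
$$F_i=l(Q)^{\beta_i}f^i_Q\,\Phi^{r_0/r_i}\quad\text{on }W_Q,\qquad i=1,2,$$
replacing both exponents of $\Phi$ by $1/2$ if $r_0=\infty$.
The last assertion holds because $\sN^a\cdot\sC^b=\bt^{1/a}_{1/b}$ and $\sH^c\cdot\sS^d=\bz^{1/c}_{1/d}$.
\end{proof}

\begin{cor}\label{cor:norm}
The space $X^{p,r}_{q,\rho,\beta}$ is normable if and only if $\min(p,q,\rho,\sigma,r)\ge1$.
It then has an equivalent lattice norm with the Fatou property.
\end{cor}

\begin{proof}
Necessity follows from Remark \ref{rem:test} and from restriction to a single $W_Q$.
Conversely, $(p',q',\rho')$ is then admissible, and Lemma \ref{lem:cancel} gives
$\bx^p_{q,\rho}=M(\bx^{p'}_{q',\rho'},\bt^1_1)$. The right side is a normed lattice with the Fatou property.
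\end{proof}

In the coordinates $(1/p,1/q,1/\rho)$ the Banach range is thus an octahedron,
with vertices $\ell^\infty$, $\bt^1_1$, $\sN$, $\sC$, $\sH$ and $\sS$.
The tent spaces and the $Z$-spaces fill two of its three diagonal squares.

Call a family $\cF\subset\cD$ \emph{sparse} if $\|\chi_\cF\|_\sC\le4$.
A family with at most one cube in each generation has $\|\chi_\cF\|_\sC\le2$.

\begin{lem}\label{lem:sparse}
If $f$ is supported in a sparse family $\cF$, then
$\|f\|_{\bt^p_\sigma[\nu]}\simeq\|f\|_{\bz^p_w}$, where $1/w=(1/p+\nu)_+$.
In particular $\|f\|_{\bx^p_{q,\rho}}\simeq\|f\|_{\bz^p_\rho}$.
\end{lem}

\begin{proof}
We have $\bt^p_\sigma=\bt^p_\infty\cdot\sC^{1/\sigma}\subset\bt^p_\infty$ and
$\|\chi_\cF\|_{\sC^{1/\sigma}}\le4^{1/\sigma}$.
So on $\cF$ all the quasi-norms $\bt^p_\sigma$ are equivalent to that of $\bt^p_p$.
Now use \eqref{eq:holder}.
\end{proof}

\begin{thm}\label{thm:emb}
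The inclusion $X^{p_0,r_0}_{q_0,\rho_0,\beta_0}\subset X^{p_1,r_1}_{q_1,\rho_1,\beta_1}$ holds if and only if
$$r_0\ge r_1,\qquad p_0\le p_1,\qquad \beta_0-\frac n{p_0}=\beta_1-\frac n{p_1},\qquad \rho_0\le\rho_1,$$
and, in case $p_0=p_1$, also $q_0\le q_1$.
Without the condition on $r$, the same criterion holds for the spaces
$l^\beta\bx^p_{q,\rho}$ and $\dot A^\beta_{p,q,\rho}$.
In particular, different parameters give different spaces.
\end{thm}

\begin{proof}
The condition on $r$ is necessary on a single box, and when it holds $[F]_{r_1}\le[F]_{r_0}$.
By this and Theorem \ref{thm:wave}, it suffices to treat sequences.

\emph{Necessity.} Single cubes give the relation between $\beta$ and $p$.
One generation gives $p_0\le p_1$. One cube in each generation gives $\rho_0\le\rho_1$, by Lemma \ref{lem:sparse}.
If $p_0=p_1$, then $\beta_0=\beta_1$, and a single row in Remark \ref{rem:test} gives $q_0\le q_1$.

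\emph{Sufficiency for $p_0=p_1=p$.} In Theorem \ref{thm:end}, replace part of $\sN^a$ by the same power of $\sH$,
and part of $\sS^d$ by the same power of $\sC$. By \eqref{eq:triv} this enlarges the space.
It keeps $p$ and $q$, and it lowers $1/\rho=a+d$ by any desired amount. Hence
$$\bx^p_{q_0,\rho_0}\subset\bx^p_{q_0,\rho_1}=\bx^p_{q_1,\rho_1}\cdot\sC^{1/q_0-1/q_1}\subset\bx^p_{q_1,\rho_1}.$$

\emph{Sufficiency for $p_0<p_1$.} We claim that for every $b\ge0$
\begin{equation}\label{eq:sob}
l^n\sH\subset\sC^b,\qquad l^n\sN\subset\sC^b\cdot\sS .
\end{equation}
For the first inclusion we may take $b\ge1$. Suppose $g\ge0$ and $\sum_{Q\in\cD_j}g_Q\le1$ for all $j$.
By Jensen's inequality,
$$\frac1{|R|}\sum_{Q\in\cD_j,\ Q\subset R}|Q|\,g_Q^{1/b}\le2^{-n(j-j(R))/b},$$
which is summable over $j\ge j(R)$. For the second inclusion, Theorem \ref{thm:end} and the first inclusion give
$$l^n\sN\cdot\sC=l^n\sH\cdot\sS\subset\sC^{b+1}\cdot\sS ,$$
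and we cancel $\sC$ by Lemma \ref{lem:cancel}.

Now let $\bx^{p_0}_{q_0,\rho_0}=\sN^a\cdot\sC^b\cdot\sH^c\cdot\sS^d$.
Split $\varepsilon=1/p_0-1/p_1>0$ as $\varepsilon_1+\varepsilon_2$ with $0\le\varepsilon_1\le a$ and $0\le\varepsilon_2\le c$.
Taking powers in \eqref{eq:sob}, we get for arbitrarily large $B$
$$l^{n\varepsilon}\bx^{p_0}_{q_0,\rho_0}\subset
\sN^{a-\varepsilon_1}\cdot\sC^B\cdot\sH^{c-\varepsilon_2}\cdot\sS^{d+\varepsilon_1}.$$
The right side is $\bx^{p_1}_{q,\rho_0}$ with $q$ as small as we wish. The previous case finishes the proof.
\end{proof}

For $\rho_i\in\{p_i,q_i\}$ this one criterion gives the embeddings of Jawerth \cite{J} and Franke \cite{Fr},
and their sharpness \cite{ST}, in homogeneous form.
The first inclusion in \eqref{eq:sob} is the sequence version of an embedding of Marschall \cite{Mar}.

\section{Complex interpolation}\label{sec:int}

We write $[\cdot,\cdot]_\theta$ for the inner complex method for quasi-Banach couples, as in \cite{Y}; see also \cite{KM}.
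On Banach couples it is Calder\'on's first method. His second method is written $[\cdot,\cdot]^\theta$.
We use two known facts about function lattices $X_1,X_2$ on a Polish space with a $\sigma$-finite Borel measure.
\begin{itemize}
\item[(a)] If both are quasi-Banach and $\tau$-convex for some $\tau>0$, then they are analytically convex \cite{K},
and $[X_1,X_2]_\theta$ is the closure of $X_1\cap X_2$ in $X_1^{1-\theta}\cdot X_2^\theta$ \cite{Y}.
\item[(b)] If both are Banach and have the Fatou property, then so does $X_1^{1-\theta}\cdot X_2^\theta$ (see \cite{S}),
and this product equals $[X_1,X_2]^\theta$ \cite[\S13.6]{C}.
\end{itemize}

\begin{thm}\label{thm:int}
Let $0<\theta<1$ and $X_i=X^{p_i,r_i}_{q_i,\rho_i,\beta_i}$ for $i=0,1,2$.
Assume $(H)$ with the two vectors on the right multiplied by $1-\theta$ and $\theta$ respectively. Then:
\begin{itemize}
\item[(i)] $[X_1,X_2]_\theta$ is the closure of $X_1\cap X_2$ in $X_0$.
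\item[(ii)] If $p_0,q_0,\rho_0,r_0<\infty$, then $[X_1,X_2]_\theta=X_0$.
\item[(iii)] If $X_1$ and $X_2$ are normable, then $[X_1,X_2]^\theta=X_0$, infinite exponents included.
\end{itemize}
The same statements, without $r$, hold for the spaces $\dot A^{\beta_i}_{p_i,q_i,\rho_i}$.
\end{thm}

\begin{proof}
Passing from $X$ to $X^\theta$ multiplies the vector $(1/p,1/q,1/\rho,1/r,\beta)$ by $\theta$.
So $X_1^{1-\theta}\cdot X_2^\theta=X_0$ by Theorem \ref{thm:fac}.
Now (i) follows from (a), and (iii) from (b) and Corollary \ref{cor:norm}.

For (ii) we show that, if $p,q,\rho<\infty$, every element of $\bx^p_{q,\rho}$ is the limit of its finite truncations.
In \eqref{eq:rep} we can arrange that $a,d>0$. Indeed, take $c=0$ if $\nu>0$.
If $\nu\le0$, take $c$ slightly larger than $-\nu$, which is possible because $1/p+\nu=1/\rho>0$ and $1/\sigma+\nu=1/q>0$.
Thus $\bx^p_{q,\rho}$ has a positive power of $\sN\cdot\sS$ as a factor,
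and it is enough to treat $f=gh$ with $g\in\sN$ and $h\in\sS$.

The part of $h$ in the generations $|j|>J$ tends to $0$ in $\sS$ as $J\to\infty$.
In each of the remaining generations $\sum_{Q\in\cD_j}|Q||g_Q|<\infty$, so there the tails of $g$ tend to $0$ in $\sN$.
This proves the claim. If also $r<\infty$, it follows that bounded functions supported in finitely many boxes $W_Q$
are dense in $X^{p,r}_{q,\rho,\beta}$. Such functions belong to every member of the scale, which gives (ii).

The same proof applies to the lattices $l^\beta\bx^p_{q,\rho}$.
The wavelet coefficient map does not depend on the parameters, so Theorem \ref{thm:wave} transfers the result to $\dot A^\beta_{p,q,\rho}$.
\end{proof}

\begin{thm}\label{thm:BF}
Let $0<p_1,q_1,p_2,q_2\le\infty$, $s_1,s_2\in\bR$ and $0<\theta<1$. Put $s=(1-\theta)s_1+\theta s_2$ and
$$\frac1p=\frac{1-\theta}{p_1}+\frac\theta{p_2},\qquad
\frac1q=\frac{1-\theta}{q_1}+\frac\theta{q_2},\qquad
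\frac1\rho=\frac{1-\theta}{q_1}+\frac\theta{p_2}.$$
If $p,q,\rho<\infty$, then
$$[\dot B^{s_1}_{p_1,q_1},\dot F^{s_2}_{p_2,q_2}]_\theta=\dot A^s_{p,q,\rho}.$$
Explicitly, with $1/\sigma=(1-\theta)/p_1+\theta/q_2$ and $\nu=(1-\theta)(1/q_1-1/p_1)$,
the interpolation quasi-norm is equivalent to the infimum (if $q_1\le p_1$) or the supremum (if $q_1\ge p_1$) of
$$\bigg\|\Big(\sum_{j\in\bZ}\big(\lambda_j^{-\nu}2^{js}|\Delta_jf|\big)^\sigma\Big)^{1/\sigma}\bigg\|_{L^p}
\qquad\text{over}\quad\lambda_j>0,\quad\sum_j\lambda_j\le1 .$$
For arbitrary exponents, the interpolation space is the closure of the intersection in $\dot A^s_{p,q,\rho}$.
For Banach couples, the second method always gives $\dot A^s_{p,q,\rho}$ itself.

The space $\dot A^s_{p,q,\rho}$ is a Triebel--Lizorkin space if and only if $p_1=q_1$,
and it is a Besov space if and only if $p_2=q_2$.
\end{thm}

\begin{proof}
Apply Theorems \ref{thm:wave} and \ref{thm:int} with $\rho_1=q_1$ and $\rho_2=p_2$.
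By Theorem \ref{thm:emb}, the space is a Triebel--Lizorkin space exactly when $\rho=p$,
and a Besov space exactly when $\rho=q$.
\end{proof}

For example, $[\dot B^0_{4,2},L^{4/3}]_{1/2}$ has $s=0$ and $p=q=2$, but $\rho=8/5$.
It is a proper subspace of $L^2$, with norm equivalent to
$$\inf_{\lambda\in\Lambda}\bigg\|\Big(\sum_j\lambda_j^{-1/3}|\Delta_jf|^{8/3}\Big)^{3/8}\bigg\|_{L^2}.$$

Complex interpolation inside the Besov scale and inside the Triebel--Lizorkin scale is classical.
The approach through Calder\'on products of sequence spaces is due to Frazier--Jawerth \cite{FJ2};
see \cite{SSV,YSY} for the quasi-Banach and endpoint theory.
The corresponding results are in \cite{CV,Hu} for tent spaces and in \cite{ABH} for $Z$-spaces.
They cover a mixed couple only when one of its members has $p=q$.
We know of no earlier identification in the remaining cases.

The closest precedent concerns matrices. Pisier \cite{P1} showed that interpolating between the conditions
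of bounded row sums and bounded column sums gives the regular operators on $\ell^p$.
This reappears here at $\rho=\infty$: for a non-negative matrix, the $\bx^2_{2,\infty}$ norm
of the sequence in Remark \ref{rem:test} is the spectral norm of the matrix.
So a description of the scale without an extremum would have to include one for that spectral norm.
Extrema over weights of the kind used in Definition \ref{def:main} also occur in Maurey's factorization
theory \cite{Mau} and in Pisier's vector-valued Schatten classes \cite{P2}.

\section{Multipliers and duality}\label{sec:mul}

Under $(H)$, the multipliers are given by Theorem \ref{thm:fac} and Lemma \ref{lem:cancel}.
To treat arbitrary pairs of spaces we need one more lemma, which is proved in Section \ref{sec:proof}.

\begin{lem}\label{lem:test}
For $0<p\le\infty$ and $\nu\in\bR$,
$$\|m\|_{\bt^p_\infty[\nu]}\simeq\sup_{\cF\ \mathrm{sparse}}\|m\chi_\cF\|_{\bt^p_\infty[\nu]}.$$
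\end{lem}

\begin{thm}\label{thm:mul}
Let $E_i=\bx^{p_i}_{q_i,\rho_i}$ and $X_i=X^{p_i,r_i}_{q_i,\rho_i,\beta_i}$ for $i=0,1$.
\begin{itemize}
\item[(i)] If $p_0\le p_1$, then $M(E_1,E_0)=\bt^p_\sigma[\nu]$, where
$$\frac1p=\frac1{p_0}-\frac1{p_1},\qquad\frac1\sigma=\Big(\frac1{\sigma_0}-\frac1{\sigma_1}\Big)_+,\qquad\nu=\nu_0-\nu_1 .$$
\item[(ii)] If $p_0>p_1$, then $M(E_1,E_0)=l^{\,n/p_1-n/p_0}\,\bz^\infty_u$, where $1/u=(1/\rho_0-1/\rho_1)_+$.
\item[(iii)] If $1/r=1/r_0-1/r_1\ge0$, then
$$\|G\|_{M(X_1,X_0)}=\big\|l^{\beta_1-\beta_0}[G]_r\big\|_{M(E_1,E_0)}.$$
If $r_0>r_1$, then $M(X_1,X_0)=\{0\}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Suppose first that $\sigma_0\le\sigma_1$. The parameters $(1/p,1/\sigma,\nu)$ add under products,
and those of $\sS^d$ are $(0,0,d)$. Hence
$$E_0\cdot\sS^{\nu_-}=E_1\cdot\bt^p_\sigma\cdot\sS^{\nu_+}.$$
Using Lemma \ref{lem:cancel} twice and then \eqref{eq:ext},
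$$M(E_1,E_0)=M(E_1\cdot\sS^{\nu_-},E_0\cdot\sS^{\nu_-})
=M(\sS^{\nu_-},\bt^p_\sigma\cdot\sS^{\nu_+})=\bt^p_\sigma[\nu].$$

If $\sigma_0>\sigma_1$, put $b=1/\sigma_1-1/\sigma_0$. The case just proved gives
$$\bt^p_\infty[\nu]=M(E_1,E_0\cdot\sC^b)\subset M(E_1,E_0).$$
Conversely, let $m\in M(E_1,E_0)$ and let $\cF$ be sparse.
Then $m\chi_\cF$ maps $E_1$ into $E_0\cdot\sC^b$ with norm at most $4^b\|m\|_{M(E_1,E_0)}$.
Lemma \ref{lem:test} gives $m\in\bt^p_\infty[\nu]$, with the required bound.

(ii) The space $E_1\cdot\sS^{1/u}$ has first exponent $p_1$ and third exponent at most $\rho_0$.
By Theorem \ref{thm:emb}, multiplication by $l^{\,n/p_1-n/p_0}$ maps it into $E_0$. This proves one inclusion.

For the other, choose any $Q_j\in\cD_j$, $j\in\bZ$.
On this family the quasi-norm of $E_i$ is equivalent to $\|(|Q_j|^{1/p_i}f_{Q_j})_j\|_{\ell^{\rho_i}}$, by Lemma \ref{lem:sparse}.
Since $M(\ell^{\rho_1},\ell^{\rho_0})=\ell^u$,
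$$\big\|(|Q_j|^{1/p_0-1/p_1}m_{Q_j})_j\big\|_{\ell^u}\lesssim\|m\|_{M(E_1,E_0)}.$$
Take the supremum over all choices of the cubes.

(iii) On each $W_Q$ with normalized measure, $M(L^{r_1},L^{r_0})$ equals $L^r$ isometrically if $r_0\le r_1$,
and is trivial otherwise. Test functions can be chosen independently on the different boxes.
\end{proof}

Fix $\beta_0\in\bR$ and use the pairing $\iint_{\bRt}FG\,t^{-\beta_0-1}\,dy\,dt$.

\begin{thm}\label{thm:dual}
Let $p,q,\rho<\infty$ and $1\le r<\infty$. The dual of $X^{p,r}_{q,\rho,\beta}$ is
\begin{align*}
&\big\{G:\ l^{\beta-\beta_0}[G]_{r'}\in\bt^{p'}_{\sigma'}[-\nu]\big\}&&\text{if }p\ge1,\\
&Z^{\infty,r'}_{\rho',\ \beta_0-\beta+n(1/p-1)}&&\text{if }p<1.
\end{align*}
If $X^{p,r}_{q,\rho,\beta}$ is normable, its dual is therefore $X^{p',r'}_{q',\rho',\beta_0-\beta}$.
\end{thm}

\begin{proof}
On each $L^r(W_Q)$ a continuous functional is represented by a function, and together these define $G$.
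Changing the phase of $F$ and using monotone convergence, we see that $G$ multiplies
$X^{p,r}_{q,\rho,\beta}$ into $L^1(t^{-\beta_0-1}dy\,dt)=X^{1,1}_{1,1,\beta_0}$.
By the density shown in the proof of Theorem \ref{thm:int}, $G$ represents the functional on the whole space.
Conversely, every such multiplier defines a functional of comparable norm. Apply Theorem \ref{thm:mul}.
\end{proof}

The multiplier theorem also shows that Theorem \ref{thm:fac} cannot be extended by admitting factors from outside the scale.

\begin{cor}\label{cor:extra}
Let $E_i=\bx^{p_i}_{q_i,\rho_i}$ for $i=0,1$. There is a regular lattice $E$ with $E\cdot E_1=E_0$ if and only if
$$p_0\le p_1,\qquad q_0\le q_1,\qquad\rho_0\le\rho_1,\qquad\sigma_0\le\sigma_1 .$$
In that case $E$ is the member of the scale determined by $(H)$.
\end{cor}

\begin{proof}
If the four inequalities hold, the differences of the reciprocal exponents define an admissible triple.
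Theorem \ref{thm:fac} gives existence and Lemma \ref{lem:cancel} gives uniqueness.

Conversely, suppose $E\cdot E_1=E_0$, so that $E=M(E_1,E_0)$.
If $p_0>p_1$, the elements of $E$ are bounded on $\cD_0$. This would give $\ell^{p_0}\subset\ell^{p_1}$, which is false.
So $p_0\le p_1$, and in the notation of Theorem \ref{thm:mul}(i) we have $E\subset\sH^{1/p}$, by Remark \ref{rem:test}.
Then $E_0\subset\sH^{1/p}\cdot E_1=\bx^{p_0}_{q_1,\rho_1}$, and Theorem \ref{thm:emb} gives $q_0\le q_1$ and $\rho_0\le\rho_1$.

Finally, if $\sigma_0>\sigma_1$, then $\nu>0$ and $E=\sN^{1/p}\cdot\sS^\nu$.
The product $E\cdot E_1$ would be a member of the scale with fourth exponent $\sigma_1\ne\sigma_0$,
contrary to Theorem \ref{thm:emb}.
\end{proof}

In particular, the scale is closed under extrapolation:
if $E$ is regular and both $E_1$ and $E^{1-\theta}\cdot E_1^\theta$ belong to the scale, then so does $E$.

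We close the section by comparing these results with earlier ones.

\underline{Relation with Cohn--Verbitsky and Huang}.
For $\rho_i=p_i$, Theorem \ref{thm:fac} is the factorization theorem of \cite{Hu}, which extends \cite{CV}.
The strategy of splitting into extremal spaces, and then deducing interpolation and multipliers, comes from these two papers.
What is added here is the second pair $\sH,\sS$ and the use of the relation $\sN\cdot\sC=\sH\cdot\sS$.
By Theorem \ref{thm:emb}, every identity between products of powers of the four lattices follows from this relation.

\underline{Relation with Luecking, Verbitsky and Hyt\"onen--Ros\'en}.
Multipliers and duals within the scale $\bt^p_q$, including cases outside the H\"older range,
were studied by Luecking \cite{L} and Verbitsky \cite{V}.
The Carleson duality with Whitney averages is due to Hyt\"onen--Ros\'en \cite{HR}.
These results belong to the case $\nu_0=\nu_1=0$ of the problem solved in Theorem \ref{thm:mul}.

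\underline{Relation with Auscher--Bechtel--Haardt}.
The $Z$-spaces with $p=q$ go back to Barton--Mayboroda \cite{BM} and Amenta \cite{Am}.
The general $Z$-spaces are developed in \cite{ABH}, and Haardt \cite{Ha} gives the parallel theory for tent spaces.
These papers treat discrete descriptions, duality and embeddings in the two scales.
In \cite{ABH} it is left open whether $Z$-spaces admit strong factorization.
The case $\rho_i=q_i$ of Theorem \ref{thm:fac} shows that they do, although this special case is elementary.

For elliptic boundary value problems, Besov data lead to solutions in $Z$-spaces,
and Hardy--Sobolev data lead to solutions in tent spaces \cite{BM,AmA}.
Theorems \ref{thm:int} and \ref{thm:BF} identify the data space and the solution space obtained
by interpolating an estimate of the first kind with one of the second.
We prove no new solvability result at the endpoints.

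\section{Proofs of Theorem \ref{thm:end} and Lemma \ref{lem:test}}\label{sec:proof}

For a sequence $g$ write $g^*=\sup_jg_j$, and let $\langle\phi\rangle_Q$ be the mean of $\phi$ on $Q$.
For $c,g\ge0$ we have Carleson's inequality
\begin{equation}\label{eq:carl}
\sum_Q|Q|c_Qg_Q=\int_0^\infty\sum_{g_Q>\alpha}|Q|c_Q\,d\alpha\le\|c\|_\sC\|g\|_\sN ,
\end{equation}
which follows by grouping the cubes with $g_Q>\alpha$ under the maximal ones.

The next lemma is the dyadic form of the factorization of Cohn--Verbitsky \cite{CV}.
We reproduce their construction for the reader's convenience.

\begin{lem}\label{lem:CV}
For $0<p,q\le\infty$ we have $\bt^p_q=\sN^{1/p}\cdot\sC^{1/q}$.
\end{lem}

\begin{proof}
This is the definition if $p$ or $q$ is infinite. Otherwise, taking powers, we may assume $q=1$.

Let $g,c\ge0$ with $\|c\|_\sC\le1$. If $p\ge1$ and $\phi\ge0$, then \eqref{eq:carl} gives
$$\int\phi\sum_Qg_Qc_Q\chi_Q=\sum_Q|Q|c_Qg_Q\langle\phi\rangle_Q
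\lesssim\int g^*\cM\phi\lesssim\|g^*\|_{L^p}\|\phi\|_{L^{p'}}.$$
If $p<1$, then $g_Q\le(g^*)^{1-p}g_Q^p$ on $Q$. H\"older's inequality and \eqref{eq:carl} give
$$\int\Big(\sum_Qg_Qc_Q\chi_Q\Big)^p\le\Big(\int(g^*)^p\Big)^{1-p}\Big(\sum_Q|Q|c_Qg_Q^p\Big)^p\le\int(g^*)^p .$$
This proves the multiplication.

For the factorization, let $f\ge0$ and $A=\sum_Qf_Q\chi_Q\in L^p$.
Put $g_Q=\langle A^{p/2}\rangle_Q^{2/p}$, so that $\|g^*\|_{L^p}\lesssim\|A\|_{L^p}$ by the maximal theorem.
Put $c_Q=f_Q/g_Q$ if $f_Q>0$, and $c_Q=0$ otherwise.
In the first case $A>0$ on $Q$, and Jensen's inequality gives $1/g_Q\le\langle A^{-1}\rangle_Q$. Hence
$$\sum_{Q\subset R}|Q|c_Q\le\int_{R\cap\{A>0\}}A^{-1}\sum_Qf_Q\chi_Q\le|R| .$$
So $f=gc$ is the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Dividing each generation of $f$ by $\|f_j\|_{L^p}$ shows that $\bz^p_q=\sH^{1/p}\cdot\sS^{1/q}$.
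By Fubini's theorem $\bt^p_p=\bz^p_p$. With Lemma \ref{lem:CV}, this gives
\begin{equation}\label{eq:rel}
\sH^e\cdot\sS^e=\sN^e\cdot\sC^e\qquad(e\ge0).
\end{equation}

Let $E=\sN^a\cdot\sC^b\cdot\sH^c\cdot\sS^d$, which is a regular lattice.
Recall that $1/p=a+c$, $1/\sigma=b+c$ and $\nu=d-c$.
If $d\ge c$, then \eqref{eq:rel} with $e=c$ and Lemma \ref{lem:CV} give
$$E=\sN^{a+c}\cdot\sC^{b+c}\cdot\sS^{d-c}=\bt^p_\sigma\cdot\sS^\nu .$$
If $d<c$, we first supply the missing power of $\sS$:
$$E\cdot\sS^{c-d}=\sN^a\cdot\sC^b\cdot\sH^c\cdot\sS^c=\sN^{a+c}\cdot\sC^{b+c}=\bt^p_\sigma .$$
Lemma \ref{lem:cancel} then gives $E=M(\sS^{-\nu},\bt^p_\sigma)$.
In both cases $E=\bt^p_\sigma[\nu]$ by \eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
Only $\lesssim$ needs proof. By the Fatou property we may assume that $m\ge0$ has finite support.
Let $\cF_0$ contain one cube from each generation, chosen so that $m_Q$ is largest in that generation.
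If $p=\infty$, then $m$ and $m\chi_{\cF_0}$ have the same quasi-norm.
If $p<\infty$, we replace $(m,\nu)$ by $(m^p,p\nu)$ and so reduce to $p=1$. Put $1/w=(1+\nu)_+$.

\emph{Step 1: a fractional family.}
Let $\mathcal K$ be the compact convex set of sequences $c\ge0$ that are supported in the support of $m$
and satisfy $\|c\|_\sC\le1$. For $g\ge0$ with the same support as $m$,
$$\|g\|_\sN=\max_{c\in\mathcal K}\sum_Q|Q|c_Qg_Q .$$
Here $\ge$ is \eqref{eq:carl}. For $\le$, write $g^*=\sum_Qg_Q\chi_{E_Q}$ with disjoint sets $E_Q\subset Q$,
and take $c_Q=|E_Q|/|Q|$.

Put $\mu_j(c)=\sum_{Q\in\cD_j}|Q|c_Qm_Q$. Then
$$\|m\|_{\bt^1_\infty[\nu]}=\ext_\lambda\,\max_{c\in\mathcal K}\sum_j\lambda_j^{-\nu}\mu_j(c)
=\max_{c\in\mathcal K}\|(\mu_j(c))_j\|_{\ell^w}.$$
In the second equality we exchanged the two extrema and used \eqref{eq:holder}.
The exchange is trivial for $\nu\le0$. For $\nu>0$ it is the minimax theorem,
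since the finite sum is convex in $\lambda$ and linear in $c$.
Fix a maximizer $c$ and write $\mu_j=\mu_j(c)$.

\emph{Step 2: random rounding.}
Note that $c_Q\le1$. Mark each cube $Q$ independently with probability $c_Q/4$.
Keep a marked cube $Q$ if the measures of its marked strict subcubes add up to at most $|Q|/2$.
This sum has expectation at most $|Q|/4$ and is independent of the mark of $Q$.
By Markov's inequality, $Q$ is kept with probability at least $c_Q/8$.
Within one generation these events are independent, because they depend on disjoint sets of marks.

Let $\cF_1$ be the family of kept cubes. Grouping the kept subcubes of any $R$ under the maximal ones
gives $\|\chi_{\cF_1}\|_\sC\le3/2$. So $\cF=\cF_0\cup\cF_1$ is always sparse. Put
$$Y_j=\sum_{Q\in\cF\cap\cD_j}|Q|m_Q,\qquad Y_j'=\sum_{Q\in\cF_1\cap\cD_j}|Q|m_Q,\qquad
M_j=\max_{Q\in\cD_j}|Q|m_Q .$$
Then $Y_j\ge\max(Y_j',M_j)$ and $\mathbb EY_j'\ge\mu_j/8$.
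By independence, $\operatorname{Var}Y_j'\le M_j\,\mathbb EY_j'$.

If $\mathbb EY_j'>8M_j$, Chebyshev's inequality gives $Y_j'\ge\mu_j/16$ with probability at least $1/2$.
Otherwise $Y_j\ge M_j\ge\mu_j/64$ with certainty. In both cases
$$\mathbb P(Y_j\ge\mu_j/64)\ge1/2 .$$
For $w<\infty$ this gives $\mathbb E\sum_jY_j^w\gtrsim\sum_j\mu_j^w$.
For $w=\infty$ we apply it to an index $j$ with the largest $\mu_j$.
So for some outcome
$$\|m\chi_\cF\|_{\bz^1_w}=\|(Y_j)\|_{\ell^w}\gtrsim\|(\mu_j)\|_{\ell^w}=\|m\|_{\bt^1_\infty[\nu]} .$$
By Lemma \ref{lem:sparse}, the left side is equivalent to $\|m\chi_\cF\|_{\bt^1_\infty[\nu]}$.
\end{proof}

\end{document}
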